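\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\wt}{\widetilde}

\title{On growth rate and linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a closed $3$-manifold that splits along incompressible tori into irreducible pieces, one of them hyperbolic and fibered. Vaugon used contact homology to show that it has infinitely many contact structures whose non-degenerate Reeb flows have exponentially many periodic orbits; for forms that are not hypertight her result is conditional. We give a short unconditional proof that covers every contact form and needs no Floer-type homology. Reeb chords in the universal cover are detected by a linking number, which is the Euler characteristic of a sublevel set of an explicit function on a sphere, up to normalization.
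\end{abstract}

\maketitle

\section{Introduction and main results}

This paper gives a short proof of a theorem of Vaugon on the number of periodic Reeb orbits in dimension $3$. We begin with the vocabulary. All manifolds and forms are smooth. A \emph{contact form} is a $1$-form $\alpha$ such that $\alpha\wedge\d\alpha$ vanishes nowhere, and its kernel is a \emph{contact structure}. Its \emph{Reeb vector field} $R_\alpha$ spans the kernel of $\d\alpha$ and satisfies $\alpha(R_\alpha)=1$. The form, and the structure it defines, are \emph{hypertight} if no periodic orbit of $R_\alpha$ is contractible. A structure is \emph{universally tight} if its lift to the universal cover contains no overtwisted disk. We write $N_L(\alpha)$ for the number of periodic orbits of period at most $L$. It \emph{grows exponentially} if $N_L(\alpha)\geq e^{bL}$ for some $b>0$ and all large $L$.

Colin and Honda \cite{CH13} conjectured exponential growth for the non-degenerate forms of universally tight structures on closed hyperbolic manifolds. This led Vaugon \cite{Vaugon} to study manifolds with a hyperbolic piece. We prove her main theorem in the following form.

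\begin{theorem}\label{main}
Let $M$ be a closed, connected, oriented $3$-manifold. Suppose that a nonempty family of disjoint incompressible tori splits $M$ into irreducible pieces, one of which is hyperbolic and fibers over the circle. Then $M$ has infinitely many pairwise non-isomorphic, hypertight, universally tight contact structures $\xi$ such that $N_L(\alpha)$ grows exponentially for every contact form $\alpha$ defining $\xi$.
\end{theorem}

In \cite[Theorem 1.2]{Vaugon} the form $\alpha$ is non-degenerate, and it must also be hypertight unless full contact homology is assumed to be well defined and invariant. Alves \cite{Alves16} later dealt with all contact forms of these structures and obtained positive topological entropy, again by means of cylindrical contact homology. Colin, Dehornoy and Rechtman \cite{CDR} deduced from embedded contact homology that every non-degenerate Reeb flow on a closed oriented $3$-manifold that is not a graph manifold has positive entropy. We use none of these results.

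Theorem~\ref{main} will follow from a statement in which hypertightness plays no role.

\begin{definition}\label{block}
A \emph{pseudo-Anosov block} of a contact form $\alpha_0$ on $M$ is a compact $\pi_1$-injective $3$-dimensional submanifold $M_0$, with a fibration $\tau:M_0\to\R/\Z$ of connected fiber $S=\tau^{-1}(0)$, such that
\begin{enumerate}
\item $R_{\alpha_0}$ is tangent to $\partial M_0$ and $\d\tau(R_{\alpha_0})>0$ on $M_0$;
\item the first return map $h:S\to S$ is isotopic to a pseudo-Anosov map;
\item $\alpha_0$ restricts to $-y\,\d x$ on an annulus $\R/\Z\times[-\epsilon,\epsilon]\subset S$ whose core $a=\{y=0\}$ is neither contractible nor parallel to the boundary.
\end{enumerate}
\end{definition}

\begin{theorem}\label{entropy}
Let $\xi$ be a universally tight contact structure on a closed manifold covered by $\R^3$. If one contact form of $\xi$ has a pseudo-Anosov block, then the Reeb flow of every contact form of $\xi$ has positive topological entropy.
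\end{theorem}

Periodic orbits are then provided by Katok's general theorem \cite{Katok}, which we quote in the version of Lima and Sarig.

\begin{theorem}[{\cite[Theorem 1.1]{LS}}]\label{katok}
If the flow of a nowhere vanishing $C^\infty$ vector field on a closed $3$-manifold has topological entropy $b>0$, then it has at least $\mathrm{const}\cdot e^{bL}/L$ simple periodic orbits of period at most $L$, for all large $L$.
\end{theorem}

The idea behind Theorem~\ref{entropy} is to forget the compact manifold. By a theorem of Eliashberg, its universal cover is the standard contact sphere minus a point, and there two Reeb flows can be compared by finite-dimensional means. We show that if one Reeb flow changes the linking number of two Legendrian unknots for a long enough time, then the other flow has a chord joining them (Proposition~\ref{chord}). Each essential intersection of $a$ with $h^{-n}(a)$ gives such a pair of unknots, and there are exponentially many of these intersections.

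This argument replaces the construction of contact homology, the invariance of its growth rate, the control of holomorphic cylinders and Nielsen theory. Holomorphic curves remain only behind Hofer's classical theorem that hypertight structures are tight. In exchange we quote Theorems~\ref{katok} and~\ref{eliashberg}, and we learn nothing about the homotopy classes of the periodic orbits or about contact homology itself.

Several ideas come from earlier work. The generating functions are Chaperon's \cite{Chaperon}, in the homogeneous setting of Givental \cite{Givental} and Th\'eret \cite{Theret}. Macarini and Schlenk \cite{MS} bounded entropy by sandwiching a Hamiltonian between two multiples of a model one. The closest relatives of Proposition~\ref{chord} are the persistence results for chords that Entov and Polterovich \cite{EP} derived from Legendrian contact homology. Alves \cite{Alves19} used that homology to obtain entropy from chords in many homotopy classes, and counting in the universal cover goes back at least to Manning \cite{Manning}. The contact structures are those of \cite{Vaugon}, which rest on \cite{Colin,CH05}.

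Section~\ref{s:link} contains the criterion for chords, and Section~\ref{s:entropy} the proof of Theorem~\ref{entropy}. In Section~\ref{s:forms} we construct the contact structures and conclude.

\section{Linking numbers and Reeb chords}\label{s:link}

\subsection{A criterion for chords}

A \emph{saucer} is a Legendrian knot in $(\R^3,\ker(\d z-y\,\d x))$ whose front in the $(x,z)$-plane consists of two graphs that meet only at two cusps. A \emph{standard unknot} in a contact manifold is a knot that is Legendrian isotopic to a saucer in a Darboux ball. Every saucer in a chart $\{|y|<\epsilon\}$ is one, since the dilations $(tx,ty,t^2z)$ shrink it inside the chart. In the standard sphere $S^3$, the standard unknots are Legendrian isotopic to a Legendrian great circle; see \cite{Geiges} for this background.

\begin{theorem}[Eliashberg \cite{Eliashberg}]\label{eliashberg}
Every tight contact structure on $\R^3$ is isomorphic to the standard one, hence to the complement of a point in the standard sphere $S^3$.
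\end{theorem}

We denote the Reeb flow of $\alpha$ by $\phi_\alpha^t$. An \emph{$\alpha$-chord} of \emph{length} $t$ from $\Lambda_0$ to $\Lambda_1$ is a trajectory that starts on $\Lambda_0$ and ends on $\Lambda_1$ after a time $t\geq 0$.

\begin{proposition}\label{chord}
Let $\alpha_0$ and $\alpha=f\alpha_0$ be contact forms of a tight structure on $\R^3$, with complete Reeb flows and with $0<\inf f\leq\sup f<\infty$. Put $C=\sup f/\inf f$. Let $\Lambda_0$ and $\Lambda_1$ be disjoint oriented standard unknots, and let $T>0$. Assume that
\begin{enumerate}
\item no $\alpha_0$-chord from $\Lambda_0$ to $\Lambda_1$ has length in $[T,CT]$;
\item $\lk(\phi_{\alpha_0}^T\Lambda_0,\Lambda_1)\neq\lk(\Lambda_0,\Lambda_1)$.
\end{enumerate}
Then there is an $\alpha$-chord from $\Lambda_0$ to $\Lambda_1$ of length at most $T\sup f$.
\end{proposition}

Up to sign, the difference of the two linking numbers is the intersection number of $\Lambda_1$ with the cylinder swept out by $\Lambda_0$. So condition (2) says that the algebraic count of the $\alpha_0$-chords shorter than $T$ is not zero.

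\subsection{Generating functions}

Let $(q,p)\in\R^2\times\R^2$ be coordinates on $\R^4$ and let $\lambda=\frac12(p\,\d q-q\,\d p)$. We view $S^3$ as the space of rays, with the contact structure $\ker\lambda$ and the Legendrian great circle $\Lambda=\{p=0\}$. By a \emph{Hamiltonian} we mean a function $K$ on $\R^4$ that is smooth away from $0$ and positively homogeneous of degree $2$. Its vector field $X_K=(\partial_pK,-\partial_qK)$ satisfies $\lambda(X_K)=K$. Its flow $\phi_K^t$ preserves $\lambda$ and induces on $S^3$ the contact flow with contact Hamiltonian $K|_{S^3}$. In the same way, every contact isotopy of $S^3$ lifts to positively homogeneous maps of $\R^4$ that preserve $\lambda$.

Call such a lift $\psi:(q,p)\mapsto(Q,P)$ \emph{small} if $\psi-\mathrm{Id}$ is $\frac12$-Lipschitz. Then $(q,p)\mapsto(Q,p)$ is a homeomorphism of $\R^4$ and a diffeomorphism away from $0$, so we can define
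\[W(Q,p)=\tfrac12(P\cdot Q+q\cdot p).\]
The identity $\psi^*\lambda=\lambda$ gives
\begin{equation}\label{dW}
\d W=P\,\d Q+q\,\d p .
\end{equation}
In particular $W$ is $C^1$ on $\R^4$. For a family $\psi_s$ of small maps, differentiating the definition of $W_s$ with $(q,p)$ fixed gives
\begin{equation}\label{HJ}
(\partial_sW_s)(Q,p)=-\lambda\big(\partial_s\psi_s(q,p)\big).
\end{equation}

\begin{lemma}\label{sublevel}
Let $\Lambda_0,\Lambda_1\subset S^3$ be oriented standard unknots and let $\mathcal K$ be the convex hull of finitely many Hamiltonians. Call $K\in\mathcal K$ \emph{regular} if $\phi_K^1\Lambda_0$ is disjoint from $\Lambda_1$. There are compact subsets $E_K$ of a sphere, for $K\in\mathcal K$, such that
\begin{enumerate}
\item if $K\leq K'$, then $E_K\subset E_{K'}$;
\item this inclusion is a homotopy equivalence if every point of the segment $[K,K']$ is regular;
\item if $K$ is regular, then $E_K$ is a manifold with boundary and
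\[\chi(E_K)=1\pm\lk(\phi_K^1\Lambda_0,\Lambda_1),\]
with a sign that does not depend on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose time-one maps $\gamma_0,\gamma_1$ of contact isotopies with $\gamma_j\Lambda=\Lambda_j$. Subdividing the isotopies, write
\[\Psi_K:=\gamma_1^{-1}\circ\phi_K^1\circ\gamma_0=\psi_N\circ\dots\circ\psi_1,\]
where each $\psi_i$ is small and is either independent of $K$ or equal to $\phi_K^{1/m}$. As $\mathcal K$ is compact, the same integers $m$ and $N$ work for all $K$. Let $W_i$ be the function associated to $\psi_i$. With the convention $p_0=0$, define on $\R^{4N-2}$
\[F_K(q_1,p_1,\dots,q_{N-1},p_{N-1},q_N)=\sum_{i=1}^{N}W_i(q_i,p_{i-1})-\sum_{i=1}^{N-1}q_i\cdot p_i .\]
This function is $C^1$ and positively homogeneous of degree $2$. Let $E_K$ be the part of the unit sphere where $F_K\leq0$.

(1) Put $K_s=K+s(K'-K)$. Since the flows preserve $\lambda$, the variation of constants formula gives
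\[\lambda\big(\partial_s\phi_{K_s}^{1/m}(w)\big)=\int_0^{1/m}(K'-K)\big(\phi_{K_s}^t(w)\big)\,\d t\geq0 .\]
By \eqref{HJ}, $F_{K_s}$ is non-increasing in $s$.

Before proving (2) and (3), we compute the gradient of $F_K$. Define $q'_{i-1}$ and $p'_i$ by $\psi_i(q'_{i-1},p_{i-1})=(q_i,p'_i)$, and put $w_i=(q'_{i-1},p_{i-1})$. By \eqref{dW},
\[\frac{\partial F_K}{\partial q_i}=p_i'-p_i,\qquad\frac{\partial F_K}{\partial p_i}=q_i'-q_i\qquad(i<N),\qquad\frac{\partial F_K}{\partial q_N}=p_N' .\]
Put $e_i=w_{i+1}-\psi_i(w_i)$ and $e=(e_1,\dots,e_{N-1})$. Passing from the original variables to $(w_1,\dots,w_N)$, and then to $(w_1,e)\in\{p=0\}\times\R^{4N-4}$, is a homeomorphism that fixes $0$ and depends continuously on $K$. Up to a fixed linear isomorphism of the target, $\nabla F_K$ becomes
\[(w_1,e)\longmapsto\big(p'_N(w_1,e),e\big),\qquad\text{with }p'_N(w_1,0)=\pr\Psi_K(w_1),\]
where $\pr(q,p)=p$. The maps $(p'_N(w_1,te),e)$, $t\in[0,1]$, all have the same zeros. If $K$ is regular, their only zero is the origin, and
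\begin{equation}\label{degree}
\deg\nabla F_K=\pm\deg\big(\pr\circ\Psi_K:\Lambda\to\R^2\setminus\{0\}\big)=\pm\lk(\Psi_K\Lambda,\Lambda)=\pm\lk(\phi_K^1\Lambda_0,\Lambda_1).
\end{equation}
Euler's identity $\langle\nabla F_K(v),v\rangle=2F_K(v)$ then shows that $0$ is a regular value of the restriction of $F_K$ to the unit sphere.

(2) On the sphere, the functions $F_{K_s}$ vary continuously in the $C^1$ topology and have $0$ as a regular value. For nearby $s<s'$, one pseudo-gradient field therefore retracts $E_{K_{s'}}$ by deformation onto $E_{K_s}$. The claim follows by compactness of $[0,1]$.

(3) A $C^1$-small homogeneous perturbation changes neither $\chi(E_K)$ nor $\deg\nabla F_K$, so we may assume that $F_K$ is smooth away from $0$. By Euler's identity, $\nabla F_K$ points into the unit ball exactly along the interior of $E_K$. Its component tangent to the sphere points out of $E_K$ along $\partial E_K$, and so has total index $\chi(E_K)$ on $E_K$. The Poincar\'e--Hopf formula with boundary term \cite{Morse}, applied to the ball, reads $\deg\nabla F_K+\chi(E_K)=1$. We conclude with \eqref{degree}.
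\end{proof}

\begin{proof}[Proof of Proposition~\ref{chord}]
Rescale $\alpha$ so that $\sup f=1$. Then $\alpha_0(R_\alpha)=1/f$ takes its values in $[1,C]$. Use Theorem~\ref{eliashberg} to identify $\R^3$ with the complement of a point in $S^3$. Composing with $(q,p)\mapsto(q,-p)$ if necessary, we may assume that $\lambda(R_{\alpha_0})>0$.

Let $\kappa\geq0$ be a compactly supported function on $\R^3$, equal to $1$ near all trajectories of length $CT$ of the two flows that start on $\Lambda_0$. Let $H_0$ and $H$ be the Hamiltonians that restrict to $\kappa\lambda(R_{\alpha_0})$ and $\kappa\lambda(R_\alpha)$ on the unit sphere. Up to time $CT$ they move $\Lambda_0$ as the two Reeb flows do, and
\[0\leq TH_0\leq TH\leq CTH_0 .\]
Lemma~\ref{sublevel} associates to these four Hamiltonians four sets $E_0\subset E_1\subset E_2\subset E_3$.

By assumption (1), the inclusion $E_1\subset E_3$ is a homotopy equivalence. If no $\alpha$-chord has length at most $T$, so is $E_0\subset E_2$. The map $H_*(E_1)\to H_*(E_2)$ is then both injective and surjective. Hence $\chi(E_1)=\chi(E_2)=\chi(E_0)$, which contradicts assumption (2) by Lemma~\ref{sublevel}(3).
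\end{proof}

\section{Hyperbolicity and positive entropy}\label{s:entropy}

We now prove Theorem~\ref{entropy}. Let $\alpha_0$ be a form with a pseudo-Anosov block, in the notation of Definition~\ref{block}, and let $\alpha=f\alpha_0$ be any other contact form. Changing the sign of $\alpha$ only reverses its flow, so we assume $f>0$. Fix $c>0$ such that $\d\tau(R_{\alpha_0})>1/c$ on $M_0$.

\subsection{Curves and pseudo-Anosov maps}

We need a single property of $h$. Let $\mu>1$ be the stretch factor of its pseudo-Anosov representative, and let $i$ denote the geometric intersection number.

\begin{theorem}[{Thurston, see \cite[Expos\'es 11 and 12]{FLP}}]\label{thurston}
If $a$ is a simple closed curve that is neither contractible nor parallel to the boundary, then $i(a,h^{-n}(a))^{1/n}\to\mu$ as $n\to\infty$.
\end{theorem}

Lift the two forms and a Riemannian metric to the universal cover $\wt M$, and let $d$ be the distance there. Fix a component $\wt M_0$ of the preimage of $M_0$. It is simply connected, so $\tau$ lifts to a real function on it, still denoted by $\tau$. The level $\wt S=\tau^{-1}(0)$ is the universal cover of $S$, and each trajectory of $R_{\alpha_0}$ in $\wt M_0$ meets each level exactly once.

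A \emph{line} is a component of the preimage of $a$ in $\wt M$. Let $B\subset\wt M_0$ be a line. Saturating the lifted annulus around $B$ by the flow of $R_{\alpha_0}$ gives a chart
\[U_B=\R\times[-\epsilon,\epsilon]\times\R,\qquad\alpha_0=\d z-y\,\d x,\qquad B=\{y=z=0\}.\]
Let $U_B^\pm$ be the part where $\pm z\geq0$. The stabilizer of $B$ in $\pi_1(M)$ is generated by an element $g_B\in\pi_1(S)$, which acts on $U_B$ by $x\mapsto x+1$.

Fix a line $A\subset\wt S$ and an integer $n\geq1$. Projection to $\wt S$ along $R_{\alpha_0}$ is a $\pi_1(S)$-equivariant bijection $B\mapsto\bar B$ from the lines in $\tau^{-1}(n)$ to the lifts of $h^{-n}(a)$. We say that $B$ \emph{crosses} $A$ if the endpoints at infinity of $\bar B$ separate those of $A$, for a hyperbolic metric on $S$. Straightening the two curves to geodesics shows the following.
\begin{itemize}
\item Modulo $\langle g_A\rangle$, exactly $i(a,h^{-n}(a))$ lines in $\tau^{-1}(n)$ cross $A$.
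\item If $B$ crosses $A$, then $\langle g_A\rangle\cap\langle g_B\rangle=\{1\}$, and the algebraic intersection number of $A$ and $\bar B$ is $\pm1$.
\end{itemize}

\subsection{Chords in the universal cover}

\begin{lemma}\label{far}
Suppose that $B\subset\tau^{-1}(n)$ crosses $A$, and let $D>0$. There is $\rho>0$ such that, whenever $u\in U_A^-$ and $v\in U_B^+$ satisfy $d(u,v)\leq D$, both points lie in the region $\{|x|<\rho,\ |z|<\rho\}$ of their charts.
\end{lemma}

\begin{proof}
The group $\pi_1(M_0)$ acts cocompactly on the set of pairs of points of $\wt M_0$ at distance at most $D$, and it preserves $\tau(v)-\tau(u)$. So this difference is bounded. Since $\tau(u)\leq0$ and $\tau(v)\geq n$, both $\tau(u)$ and $\tau(v)$ are bounded, and so are the two $z$-coordinates.

We can thus write $u=g_A^ku'$ and $v=g_B^lv'$, with $u'$ and $v'$ in fixed compact subsets of the charts. As $d(u',g_A^{-k}g_B^lv')\leq D$, the element $g_A^{-k}g_B^l$ lies in a finite set. It determines $k$ and $l$ because $\langle g_A\rangle\cap\langle g_B\rangle=\{1\}$. Hence the $x$-coordinates are bounded too.
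\end{proof}

\begin{lemma}\label{cross}
If $B\subset\tau^{-1}(n)$ crosses $A$, there is an $\alpha$-chord from $A$ to $B$ of length at most $cn\max f$.
\end{lemma}

\begin{proof}
Put $T=cn$ and $C=\max f/\min f$. All $\alpha_0$-chords from $A$ to $B$ are shorter than $T$. Call a chord \emph{short} if it is an $\alpha_0$-chord of length at most $CT$ or an $\alpha$-chord of length at most $T\max f$. The two Reeb fields are bounded, so the distance between the ends of a short chord is at most some $D$. Let $\rho$ be given by Lemma~\ref{far}.

Choose a saucer $\Lambda_0\subset U_A^-$ that coincides with $A$ in the region $\{|x|<\rho,\ |z|<\rho\}$. Over $[-\rho,\rho]$, the upper branch of its front is $z=0$ and the lower branch runs below $z=-\rho$. The cusps are placed far enough away for all slopes to be smaller than $\epsilon$ in absolute value. Symmetrically, choose a saucer $\Lambda_1\subset U_B^+$ that coincides with $B$ in the corresponding region. These standard unknots are disjoint, as $\tau\leq0$ on $\Lambda_0$ and $\tau\geq n$ on $\Lambda_1$.

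By Lemma~\ref{far}, the short chords from $\Lambda_0$ to $\Lambda_1$ are exactly the short chords from $A$ to $B$. In particular no $\alpha_0$-chord from $\Lambda_0$ to $\Lambda_1$ has length in $[T,CT]$. The algebraic count of those shorter than $T$ is the intersection number of $B$ with the plane swept out by $A$. This is the intersection number of $\bar B$ with $A$ in $\wt S$, namely $\pm1$. Since $\wt M$ is a tight $\R^3$, Proposition~\ref{chord} gives a short $\alpha$-chord from $\Lambda_0$ to $\Lambda_1$, and this chord goes from $A$ to $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{entropy}]
Put $L=cn\max f$ and fix $\delta>0$ smaller than the injectivity radius of $M$. Let $X\subset M$ be an $(L,\delta)$-spanning set for the Reeb flow of $\alpha$: up to time $L$, every trajectory stays $\delta$-close to the trajectory of some point of $X$. For each $x\in X$, choose a lift $\ell_x\subset\wt M$ of its trajectory of length $L$.

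Each chord given by Lemma~\ref{cross} has a translate under $\pi_1(M)$ in the $\delta$-neighborhood of some $\ell_x$. This neighborhood is covered by $O(n)$ balls of a fixed radius, so it meets $O(n)$ lines and accounts for $O(n^2)$ pairs of lines. The pairs $(A,B)$ with $B\subset\tau^{-1}(n)$ crossing $A$ lie in $i(a,h^{-n}(a))$ distinct orbits of $\pi_1(M)$. Therefore
\[i(a,h^{-n}(a))\leq\mathrm{const}\cdot n^2\cdot\#X,\]
with a constant independent of $n$ and $X$. By Theorem~\ref{thurston} and the definition of entropy through spanning sets,
\[h_{\mathrm{top}}(\phi_\alpha)\geq\frac{\log\mu}{c\max f}>0.\qedhere\]
\end{proof}

\section{Contact structures on $M$}\label{s:forms}

It remains to exhibit the contact structures. We follow the construction of \cite{Vaugon}, taking care that it contains a pseudo-Anosov block. Write $M$ as the union of the pieces $M_0,\dots,M_k$ and of thickened tori between them, where $M_0$ is hyperbolic and fibered. After discarding parallel tori, we may assume that no piece is a thickened torus. The pieces are $\pi_1$-injective and $M$ is a Haken manifold. Hence $\wt M$ is diffeomorphic to $\R^3$ \cite{Waldhausen} and $\pi_1(M)$ is residually finite \cite{Hempel}.

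\subsection{The fibered piece}

The piece $M_0$ is the mapping torus of a diffeomorphism $h_0$ of a connected surface $S$ with boundary. Since $M_0$ is hyperbolic, $h_0$ is isotopic to a pseudo-Anosov map. Choose a curve $a$ as in Theorem~\ref{thurston}, non-separating if $S$ has positive genus. Then each component of $S\setminus a$ meets $\partial S$.

Take a $1$-form equal to $-y\,\d x$ near $a$ and to $e^r\d\theta$ in a collar $(-\epsilon,0]\times\R/\Z$ of each boundary component. By Stokes' formula, its differential has positive integral on each component of $S\setminus a$. We can therefore modify it away from $a\cup\partial S$ into a form $\beta$ with $\d\beta>0$. Isotope $h_0$ so that it preserves the collar coordinates near $\partial S$. Let $F:[0,1]\to[0,1]$ be $0$ near $0$ and $1$ near $1$. For a large constant $b$, the form
\[b\,\d\tau+(1-F(\tau))\beta+F(\tau)h_0^*\beta\]
on $S\times[0,1]$ descends to a contact form on $M_0$, which is positive if $S$ is suitably oriented. Its differential is an area form on each fiber, and its Reeb field is $b^{-1}\partial_\tau$ near the boundary. So $M_0$ is a pseudo-Anosov block for any extension of this form to $M$.

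\subsection{The other pieces}

\begin{theorem}[{Colin--Honda \cite[Th\'eor\`eme 1.3 and its proof]{CH05}}]\label{colinhonda}
Let $N$ be a compact, connected, oriented, irreducible $3$-manifold bounded by a nonempty union of incompressible tori. Then $N$ has a positive hypertight contact form whose Reeb field is tangent to $\partial N$. This field is positively transverse to a properly embedded oriented surface $\Sigma$ whose boundary is non-zero in the homology of each component of $\partial N$.
\end{theorem}

Here $\Sigma$ is the first surface of the sutured hierarchy along which the form is built. Its transversality is made explicit in \cite[Th\'eor\`eme 2.1]{BC}, and its choice is explained in \cite[Section 3]{HKM}.

We put such a form on each of $M_1,\dots,M_k$. Every piece $M_i$ now carries a closed $1$-form $\omega_i$ that is non-negative on the Reeb field and is not exact on any boundary torus. For $M_0$ take $\d\tau$. For the other pieces take $\kappa(t)\,\d t$ on a collar $\Sigma\times(-\epsilon,\epsilon)$ given by the flow, where $\kappa\geq0$ is a bump function.

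\subsection{Gluing the pieces}

Let $V_n=\R^2/\Z^2\times[0,2\pi n]$, with the contact form $\cos\theta\,\d x_1+\sin\theta\,\d x_2$. The \emph{torsion} of a contact structure along an incompressible torus $\mathcal T$ is the supremum of the integers $n$ such that $V_n$ has a contact embedding as a neighborhood of a torus isotopic to $\mathcal T$.

\begin{lemma}\label{glue}
For each $n\geq1$, the forms on the pieces extend to a hypertight contact form $\alpha_n$ on $M$. The structure $\xi_n=\ker\alpha_n$ is universally tight and has torsion at least $n$ along each boundary torus of the pieces.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be a boundary torus of a piece, and extend the form $\alpha$ of this piece slightly across $\mathcal T$. Since $R_\alpha$ is tangent to $\mathcal T$, the form $\sigma=\alpha|_{\mathcal T}$ is closed and nowhere zero. It thus has constant coefficients in suitable coordinates. Let $\eta$ be a constant form independent of $\sigma$. In a collar given by a Legendrian vector field transverse to $\mathcal T$, we have
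\[\alpha=H^{-1}(\sigma+r\eta)\]
for functions $H$ and $r$ equal to $1$ and $0$ on $\mathcal T$. By the contact condition, $r$ can serve as the collar coordinate. We choose the sign of $\eta$ so that $r>0$ outside the piece.

For any form of this shape, $\sigma(R_\alpha)=H-r\,\partial_rH$. On $\mathcal T\times[0,\delta]$ replace $H$ by $1+\kappa(r/\delta)(H-1)$, where $\kappa$ is $1$ near $0$ and $0$ near $1$. Then $\sigma(R_\alpha)=1+O(\delta)$ there. For small $\delta$, this collar contains no contractible periodic orbit. Near $r=\delta$ the form is now invariant under the translations of the torus.

An invariant form $f_1(r)\,\d x_1+f_2(r)\,\d x_2$ is a positive contact form exactly when the curve $(f_1,f_2)$ turns around the origin with non-zero speed, in the direction prescribed by the orientation. Its Reeb flow is linear on each torus. Since the gluing maps are isotopic to linear ones, we can join the two collars in each thickened torus by such a curve, making at least $n$ full turns. This defines $\alpha_n$. The pieces, the collars and the invariant parts are $\pi_1$-injective and are preserved by the flow, so $\alpha_n$ is hypertight.

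The lifts of $\alpha_n$ to finite covers are hypertight, hence tight by Hofer's theorem \cite{Hofer}. By residual finiteness, an overtwisted disk in $\wt M$ would embed in a finite cover. So $\xi_n$ is universally tight, as observed in \cite{BC}.
\end{proof}

\subsection{Finiteness of the torsion}

To tell the structures $\xi_n$ apart, Vaugon refers to Colin \cite{Colin}. For completeness we give a proof. It follows Colin's strategy of bounding the torsion in the cover associated to a torus, and it handles the ends of this cover with Proposition~\ref{chord}.

\begin{theorem}[{Giroux \cite{Giroux}, see \cite[Lemme 2.2 and Corollaire 2.8]{Colin}}]\label{giroux}
Consider a universally tight contact structure on $T^2\times\R$ with linear characteristic foliations on $T^2\times\{\pm1\}$. The torsion of $T^2\times[-1,1]$ is finite. The torsion of $T^2\times\R$ exceeds the sum of the torsions of $T^2\times(-\infty,-1]$, $T^2\times[-1,1]$ and $T^2\times[1,\infty)$ by at most $2$.
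\end{theorem}

\begin{lemma}\label{torsion}
The torsion of $\xi_n$ along a component $\mathcal T$ of $\partial M_0$ is finite.
\end{lemma}

\begin{proof}
Let $G=\pi_1(\mathcal T)$. The cover $\wt M/G$ is diffeomorphic to $T^2\times\R$ \cite{Simon}, and it suffices to bound its torsion. Take for $T^2\times[-1,1]$ the compact lift of the thickened torus adjacent to $\mathcal T$. If the piece on its other side is the twisted interval bundle over the Klein bottle, add the double cover of this piece and the next thickened torus. No other piece has a virtually abelian fundamental group, so each of the two complementary ends begins with a non-compact cover $\wt M_i/G$ of a piece.

By Theorem~\ref{giroux}, it is enough to show that such an end $Y$ has torsion less than $2$. Suppose that it contains a copy of $V_2$. Its preimage in $\wt M$ is $\wt V=\R^2\times[0,4\pi]$, on which $G$ acts as $\Z^2$. If a trajectory of $R_{\alpha_n}$ has both ends in $\wt V$, we call the difference of their $\R^2$-coordinates its \emph{displacement}.

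We first find a direction that the displacements avoid. The preimage of $Y$ is the union of $\wt M_i$ and of the half-spaces $\Omega$ cut off by the other boundary planes of $\wt M_i$. Each of these sets is preserved by the flow.
\begin{itemize}
\item The periods of $\omega_i$ on $G$ define a non-zero linear form $\ell$ on $\R^2$. On $\wt M_i\cap\wt V$, a primitive of $\omega_i$ differs from $\ell$ by a $G$-invariant, hence bounded, function. This primitive does not decrease along the flow. So $\ell$ is bounded below on the displacements of trajectories in $\wt M_i$.
\item The stabilizer of $\Omega$ in $G$ has rank at most $1$. Otherwise $\wt M_i/G$ would lie between two incompressible tori of $T^2\times\R$ and would be compact. This stabilizer acts cocompactly on $\Omega\cap\wt V$, and modulo $G$ only finitely many $\Omega$ meet $\wt V$. So the other displacements stay at bounded distance from finitely many lines of rational slope.
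\end{itemize}
Choose orthonormal coordinates $(x,z)$ on $\R^2$ such that $\partial_z$ has irrational slope and $\ell(\partial_z)<0$. For large $s$, no displacement lies in $[-2,2]\times[s,\infty)$.

We now produce such a displacement. Modify $\alpha_n$ on a compact subset of $\wt M/G$ into a form $\alpha'$ with the same cooriented kernel, equal on $V_2$ to $\cos\theta\,\d x_1+\sin\theta\,\d x_2$. (The signs agree if we have replaced $(x_1,x_2)$ by $(-x_1,-x_2)$ at the outset when necessary.) Let $C$ be the constant of Proposition~\ref{chord} for these two forms. View the points of $\wt V$ as contact elements of the plane with normal $(\cos\theta,\sin\theta)$. The Reeb flow of $\alpha'$ moves them along their normals at unit speed. An interval of values of $\theta$ of length $\pi$, on which the normal has positive $z$-component, gives a chart $(\R^3,\ker(\d z-y\,\d x))$ in $\wt V$.

Put $\rho=2Cs$. In this chart take a saucer $\Lambda_0$ whose front lies in $\{|x|\leq1,\ z\leq0\}$ and coincides in $\{z\geq-\rho\}$ with the parabola $z=-2\rho x^2$. Reflect this front in the line $z=s/2$ to obtain $\Lambda_1$. An $\alpha'$-chord from $\Lambda_0$ to $\Lambda_1$ of length at most $\rho$ is a common normal of the two parabolas. There is exactly one, joining the vertices, and it has length $s$. It counts for $\pm1$ because the parabolas curve away from each other. Proposition~\ref{chord}, with $T=2s$, gives an $\alpha_n$-chord from $\Lambda_0$ to $\Lambda_1$. Its displacement lies in $[-2,2]\times[s,\infty)$, a contradiction.
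\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{glue}, the structures $\xi_n$ are hypertight and universally tight, and $\alpha_n$ has the pseudo-Anosov block $M_0$. By Theorems~\ref{entropy} and~\ref{katok}, $N_L(\alpha)$ grows exponentially for every contact form $\alpha$ of $\xi_n$.

Suppose that there are isomorphisms $\Phi_n$ from $(M,\xi_n)$ to a fixed $(M,\xi)$ for infinitely many $n$. A component $\mathcal T$ of $\partial M_0$ belongs to the JSJ decomposition of $M$, so the tori $\Phi_n(\mathcal T)$ fall into finitely many isotopy classes. Keep an infinite set of indices for which they are isotopic, and fix one such index $m$. The isomorphisms $\Phi_m^{-1}\circ\Phi_n$ show that $\xi_m$ has infinite torsion along $\mathcal T$, contrary to Lemma~\ref{torsion}. Hence the $\xi_n$ represent infinitely many isomorphism classes.
\end{proof}

\end{document}
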